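# Exact Lax-Phillips Semigroups for the Stark Effect

Claude

*Autonomous unpublished manuscript*

*Abstract:* The Lax-Phillips theory represents resonances as eigenvectors of a contraction semigroup, provided the evolution has orthogonal incoming and outgoing subspaces. Ben Ari and Horwitz proposed such a description for a one-dimensional Stark model without kinetic energy. We show that their subspaces are not orthogonal, and give a construction that works for every absolutely continuous Hamiltonian whose reduced resolvent continues meromorphically. The semigroup reproduces the reduced quantum evolution exactly. In the domain of continuation, the spectrum of its generator consists precisely of the resonances, with their multiplicities. The initial states lie within any prescribed distance of the space on which the semigroup acts. For atoms with any number of electrons in a constant electric field, and for compactly supported potentials in two or more dimensions, the construction takes place in the physical Hilbert space. We prove that the distance cannot be zero, and that in one dimension an extension of infinite multiplicity is necessary.

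## 1. Introduction

In the approach to unstable systems due to Weisskopf and Wigner$^1$, one singles out a family of initial states and follows the part of the evolution that remains among them. Let $H$ be the Hamiltonian on a Hilbert space $\mathcal H$. Let the initial states be the image of a Hilbert space $\mathcal E$ under a bounded map $G$ (all spaces are separable). They may be the multiples of one bound state, or all wave functions supported in a ball. The reduced evolution and the reduced resolvent are

$$A(t)=G^*e^{-iHt}G,\qquad M(z)=G^*(z-H)^{-1}G\quad(\operatorname{Im}z>0).\tag{1.1}$$

The *resonances* are the poles of the continuation of $M$. If $M_k$ is the coefficient of $(z-z_0)^{-k-1}$ at a pole $z_0$, the *multiplicity* of $z_0$ is the rank of the block matrix $(M_{k+l})_{k,l\ge0}$. For a simple pole this is the rank of the residue.

In general $A(t)$ is not a semigroup, and this description attaches no state to a pole. The theory of Lax and Phillips$^2$ supplies both a semigroup and resonant states. Strauss, Horwitz and Eisenberg$^3$ adapted it to quantum mechanics by applying the wave operators to the incoming and outgoing subspaces of the free motion.

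Ben Ari and Horwitz$^4$ used this method for a Stark model with a rank one interaction and no kinetic energy. They located a pole of $M$ numerically, identified it with a pole of the $S$-matrix, and wrote down a resonant state. They inferred the orthogonality of their subspaces from the analyticity of $S$ in the upper half plane. Orthogonality also requires $S$ to be bounded there, and in their model it is not.

The later adaptations known to us do not fill this gap. Baumgärtel$^5$ obtained decay semigroups whose spectrum is the set of resonances, under growth restrictions on $S$ that fail in this model. Strauss$^6$ replaced the subspaces by Lyapunov operators and obtained an approximate semigroup. Stark resonances themselves are well understood as poles, through complex scaling$^{7,8}$ and related methods$^9$, and Herbst$^{10}$ proved exponential decay for potentials analytic in the field direction. These methods do not provide orthogonal incoming and outgoing subspaces.

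We construct such subspaces from the meromorphic continuation of $M$ alone, with no assumption on its growth or on the number of poles. For every $\epsilon>0$, their Lax-Phillips semigroup $Z(t)=e^{-iBt}$ satisfies

$$A(t)=C\,Z(t)\,J\quad(t\ge0),\qquad \|J-G\|\le\epsilon,\qquad\|C^*-G\|\le\epsilon ,\tag{1.2}$$

and the spectrum of $B$ in the domain of continuation is exactly the set of resonances. The identity in (1.2) has no remainder. The number $\epsilon$ only measures how far the initial states are moved to bring them into the space where $Z(t)$ acts.

Several classical ideas enter the proof. We use unitary dilations and semi-invariant subspaces$^{11}$, the difference quotient model of realization theory$^{12}$, and pseudoanalytic extension$^{13}$. Auxiliary damped modes, also with non-Hermitian couplings, are familiar as pseudomodes in open quantum systems$^{14}$. Our negative results adapt the Paley-Wiener argument of Khalfin$^{15}$ and the known obstruction to Darlington synthesis$^{16}$.

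Section 2 establishes the continuation of $M$ for three Stark models. Section 3 contains the general construction. In Section 4 we apply it, and show that it cannot be improved in several respects.

## 2. Wigner-Weisskopf Analysis of Three Stark Models

The field strength is $E>0$. We write $\mathbb C_\pm$ for the open half planes and $\mathbf 1_\Sigma(H)$ for spectral projections. We say that $H$ has *infinite Lebesgue spectrum* if it is unitarily equivalent to multiplication by $\sigma$ on $L^2(\mathbb R;\ell^2)$. Where $M$ continues analytically across the real axis, the spectral density of the initial states is

$$\rho(\sigma)=\frac{i}{2\pi}\bigl(M(\sigma)-M(\sigma)^*\bigr).\tag{2.1}$$

**Model I** is that of ref. 4. Here $H=-Ex+\lambda(\varphi,\cdot)\varphi$ on $L^2(\mathbb R)$, with $\lambda\ne0$ real and $\varphi=(2/\pi)^{1/4}e^{-x^2}$. We take $\mathcal E=\mathbb C$ and $G1=\varphi$. For $\lambda=0$ the density is $\rho_0(\sigma)=(2/\pi)^{1/2}E^{-1}e^{-2\sigma^2/E^2}$, and the reduced resolvent $M_0$ is entire. The resolvent equation gives, with $D=1-\lambda M_0$,

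$$M=\frac{M_0}{D},\qquad \rho=\frac{\rho_0}{|D|^2},\qquad S=\frac{\overline D}{D}=1-\frac{2\pi i\lambda\rho_0}{D},\tag{2.2}$$

the last two on the real axis. In the closed upper half plane $\operatorname{Im}M_0<0$, and $M_0\to0$ at infinity. So $D$ and $1/D$ are bounded there. Since $\varphi$ is cyclic, $H$ is absolutely continuous, of multiplicity one.

**Model II** is $H=H_0+V$ on $L^2(\mathbb R^d)$, $d\geq1$, with $H_0=-\Delta-Ex_1$. The potential $V$ is real, bounded and supported in a ball $\Lambda$. We take $\mathcal E=L^2(\Lambda)$, with $G$ the inclusion. The continuation of $M$ is known$^9$; we recall the argument and add a bound needed later.

The Avron-Herbst formula$^{17}$ gives

$$M_0(z)=-i\int_0^\infty e^{izt-iE^2t^3/12}\,G^*e^{iEtx_1/2}e^{it\Delta}e^{iEtx_1/2}G\,dt .\tag{2.3}$$

For $z$ far up the imaginary axis we may rotate the path to $\arg t=-\pi/6$. The cubic term becomes $-E^2|t|^3/12$, so $M_0$ is entire, with compact values. By the analytic Fredholm theorem, $M=(1-M_0V)^{-1}M_0$ is meromorphic in $\mathbb C$, with poles of finite multiplicity.

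Since $\Lambda$ may be enlarged at will, $H$ has no singular continuous spectrum. Nor has it eigenvalues. In a half space $x_1>R$, the transverse Fourier transform of an eigenfunction solves Airy's equation. Nonzero solutions oscillate with amplitude $x_1^{-1/4}$ and are not square integrable. The eigenfunction therefore vanishes in the half space, and everywhere by unique continuation.

We also have

$$\sup_{\sigma\in\mathbb R}\|M(\sigma)\|<\infty .\tag{2.4}$$

To see this, split (2.3) at a large real time $\tau$. The kernel of the integrand has amplitude proportional to $t^{-d/2}$. For $t\ge\tau$, the second derivative of its phase has modulus at least $E^2\tau/4$. By van der Corput's lemma, this part is $O(\tau^{-(d+1)/2})$ uniformly in $\sigma$. The part $t\le\tau$ tends to zero in norm as $|\sigma|\to\infty$, by the Riemann-Lebesgue lemma. Thus $\|M_0(\sigma)\|\to0$. Finally, $M$ has no real poles, because $H$ has no eigenvalues. This proves (2.4).

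The wave operators exist$^{17}$, and for $d\ge2$ the operator $H_0$ has infinite Lebesgue spectrum. Hence so does $H$. For bounded $\Sigma$, the operator $\mathbf 1_\Sigma(H)G$ is compact by local elliptic regularity.

**Model III** is the atom with a fixed nucleus of charge $Z_0$ and $N\geq1$ electrons:

$$H=-\Delta+V-E\sum_k x_{k,1},\qquad V=-\sum_k\frac{Z_0}{|x_k|}+\sum_{k<l}\frac1{|x_k-x_l|},\tag{2.5}$$

on $L^2(\mathbb R^{3N})$. Put $\phi_\theta(x)=e^{3N\theta/2}\phi(e^\theta x)$. Let $\mathcal E$ consist of the $\phi$ with $|x|\phi,\nabla\phi\in L^2$ for which $\phi_\theta$ continues analytically to $|\operatorname{Im}\theta|<\pi/6$, continuously up to the boundary. The squared norm on $\mathcal E$ is the sum of those of $|x|\phi$, $\nabla\phi$ and $\phi_{\pm i\pi/6}$. The inclusion $G$ is compact. The space $\mathcal E$ is dense in $L^2$, and contains the discrete eigenstates of the atom without field$^{18}$.

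We use two published theorems. The operator (2.5) is purely absolutely continuous$^{19}$. For $0<\operatorname{Im}\theta<\pi/3$, the scaled operator

$$H_\theta=-e^{-2\theta}\Delta+e^{-\theta}V-e^\theta E\sum_kx_{k,1}$$

has purely discrete spectrum, and its resolvent continues the matrix elements of $(z-H)^{-1}$ between dilation analytic vectors$^{7,8}$. With $G_\theta\phi=\phi_\theta$ and $\theta=i\pi/8$, this means

$$M(z)=G_{\bar\theta}^{\,*}(z-H_\theta)^{-1}G_\theta .\tag{2.6}$$

So $M$ is meromorphic in $\mathbb C$. Polynomials times a Gaussian show that $G_\theta$ and $G_{\bar\theta}$ have dense range. The resonances are therefore the eigenvalues of $H_\theta$, with their algebraic multiplicities.

This $H$ also has infinite Lebesgue spectrum. For each $m\in\mathbb Z$, choose a nonzero vector in $\mathcal E$ with angular momentum $m$ about the field axis. By (2.1) its spectral density is real analytic, hence positive almost everywhere. The cyclic subspaces of these vectors are mutually orthogonal.

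## 3. Lax-Phillips theory

A *Lax-Phillips structure* for a unitary group $U(t)$ on $\hat{\mathcal H}$ is a pair of mutually orthogonal closed subspaces $\mathcal D_\pm$ with

$$U(\pm t)\mathcal D_\pm\subset\mathcal D_\pm\ \ (t\geq0),\qquad \bigcap_{t\in\mathbb R}U(t)\mathcal D_\pm=\{0\},\qquad\overline{\bigcup_{t\in\mathbb R}U(t)\mathcal D_\pm}=\hat{\mathcal H}.\tag{3.1}$$

On $\mathcal K=\hat{\mathcal H}\ominus(\mathcal D_-\oplus\mathcal D_+)$, the operators $Z(t)=P_{\mathcal K}U(t)|_{\mathcal K}=e^{-iBt}$, $t\ge0$, form a contraction semigroup$^2$.

In the outgoing spectral representation, $U(t)$ is multiplication by $e^{-i\sigma t}$ on vector-valued $L^2(\mathbb R)$. Writing $H^2_\pm$ for the Hardy spaces of $\mathbb C_\pm$, one has

$$\mathcal D_+=H^2_-,\qquad\mathcal D_-=S_{LP}H^2_+,\qquad\mathcal K=H^2_+\ominus S_{LP}H^2_+,\tag{3.2}$$

where the Lax-Phillips $S$-matrix $S_{LP}$ is an inner function.

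By the *extended space* we mean $\hat{\mathcal H}=\mathcal H\oplus L^2(\mathbb R;\ell^2)$, with $U(t)=e^{-iHt}\oplus e^{-i\sigma t}$. The added channels are not coupled to the system, and we regard $G$ as a map into $\hat{\mathcal H}$.

Our only general assumption is the following.

**(M)** *$H$ is purely absolutely continuous. The function $M$ continues meromorphically to a connected open set $\mathcal O$ that contains $\mathbb C_+$ and all but countably many real points.*

Let $\mathcal P$ be the set of poles. It lies in $\mathcal O_-=\mathcal O\cap\mathbb C_-$, since a real pole would give an eigenvalue of $H$. Choose a scalar function $p$, holomorphic in $\mathcal O$ and vanishing only on $\mathcal P$, such that $pM$ is holomorphic. Put

$$Q(z)=p(z)\bigl[M(z)-M(\bar z)^*\bigr].\tag{3.3}$$

This function is holomorphic in $\mathcal O_-$ and locally bounded on $\mathcal O_0=\mathcal O\cap\overline{\mathbb C_-}$.

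One part of the theorem uses a further condition. It says that the values of $Q$ extend to states of bounded spectral density.

**(X)** *There is a Hilbert space $\mathcal E_1\subset\mathcal E$, with a norm at least as large, such that $Q$ is locally bounded on $\mathcal O_0$ as a map from $\mathcal E$ to $\mathcal E_1$. There is also a map $X:\mathcal E_1\to\mathcal H$ with $G^*Xa=a$, given in a spectral representation of $H$ by $(Xa)(\sigma)=X(\sigma)a$, where $\|X(\sigma)\|\le \mathrm{const}/(1+|\sigma|)$.*

**Theorem 1.** *Assume (M) and let $\epsilon>0$. There is a Lax-Phillips structure in the extended space, with bounded maps $J:\mathcal E\to\mathcal K$ and $C:\mathcal K\to\mathcal E$, such that:*

*(a) The relations (1.2) hold.*

*(b) The spectrum of $B$ in $\mathcal O$ is $\mathcal P$. Each resonance is a pole of the resolvent of $B$, and an eigenvalue whose algebraic multiplicity is the multiplicity of the resonance.*

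*Moreover, each of the following refinements is available under its own hypothesis.*

*(c) If $H$ has infinite Lebesgue spectrum and $\mathbf 1_\Sigma(H)G$ is compact for bounded $\Sigma$, then (a) and (b) can be achieved with $\hat{\mathcal H}=\mathcal H$ and $U(t)=e^{-iHt}$.*

*(d) If (X) holds, then (a) and (b) can be achieved in the extended space with $C=G^*|_{\mathcal K}$.*

The proof occupies the rest of this section. Except for part (d), we take $\mathcal E_1=\mathcal E$.

We shall twice use an elementary fact.

**Lemma.** *Let $f$ be holomorphic near the disc $|z-\sigma|\le R$, with $\sigma$ real, and let $\|f(z)\|\le|\operatorname{Im}z|^{-m}$ there, $m\in\mathbb N$. On the disc $|z-\sigma|\leq R/2$, the function $f$ is bounded by a constant depending only on $R$ and $m$.*

On the boundary circle $|(z-\sigma)^2-R^2|=2R|\operatorname{Im}z|$. The lemma follows by applying the maximum principle to $((z-\sigma)^2-R^2)^mf(z)$.

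**Auxiliary modes.** Fix $0<\delta<1$, and write $dA$ for area measure. Put $\mu(z)=\delta|\operatorname{Im}z|^{1/2}e^{-|z|}$ on $\mathbb C_-$, so that $\int\mu^2dA\le\delta^2$. Choose a continuous function $w>0$ on $\mathcal O_0$, so small that

$$\int_{\mathcal O_-}\|Q(z)\|^2_{\mathcal E\to\mathcal E_1}\,w\,dA\le\delta^2 .$$

This is possible however fast $M$ grows. Define

$$\mathcal L=\mathcal H\oplus L^2(\mathbb C_-,dA;\mathcal E_1)\oplus L^2(\mathcal O_-,w\,dA;\mathcal E_1),$$

with elements $v=(u,a,\Phi)$ and contraction semigroup

$$T(t)v=(e^{-iHt}u,\ e^{-izt}a,\ e^{-izt}\Phi).$$

Define $j,\gamma:\mathcal E\to\mathcal L$ by

$$je=(Ge,\,0,\,Q(\cdot)e),\qquad\gamma^*v=G^*u+\int\mu a\,dA .\tag{3.4}$$

Then

$$\|j-G\|\le\delta,\qquad\|\gamma-G\|\le\delta,\qquad\gamma^*T(t)j=A(t).\tag{3.5}$$

To each $v$ we attach the $\mathcal E$-valued function

$$F_v(z)=G^*(z-H)^{-1}u+\int_{\mathbb C_-}\frac{\mu(z')a(z')}{z-z'}\,dA(z').\tag{3.6}$$

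In $\mathbb C_+$ it equals $-i\int_0^\infty e^{izt}\gamma^*T(t)v\,dt$. In $\mathbb C_-$ it is defined almost everywhere and satisfies $\bar\partial F_v=\pi\mu a$. By Young's inequality, the second term of (3.6) is a bounded map from $\mathcal L$ to $L^2_{loc}(\mathbb C;\mathcal E)$.

**Two invariant subspaces.** Let $\mathcal M$ be the set of $v\in\mathcal L$ for which there is a holomorphic $h_v:\mathcal O\to\mathcal E$ with

$$h_v=pF_v\ \text{ in }\mathbb C_+,\qquad h_v=pF_v+\Phi\ \text{ a.e. in }\mathcal O_- .\tag{3.7}$$

By (3.3), $je\in\mathcal M$, with $h_{je}=pMe$.

The subspace $\mathcal M$ is closed. To prove this, let $z$ range over the non-real points of a compact subset of $\mathcal O$. On a disc about $z$ whose radius is a small multiple of $|\operatorname{Im}z|$, equations (3.6) and (3.7) bound the $L^2$ norm of $h_v$ by $\mathrm{const}\,\|v\|$. The mean value property gives

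$$\|h_v(z)\|\le \mathrm{const}\,\|v\|/|\operatorname{Im}z| .$$

By the lemma, $v\mapsto h_v$ is continuous for locally uniform convergence on $\mathcal O$. Hence (3.7) is preserved under limits.

The subspace $\mathcal M$ is also invariant under $T(t)$, because

$$F_{T(t)v}(z)-e^{-izt}F_v(z)=i\int_0^te^{-iz(t-s)}\gamma^*T(s)v\,ds$$

is entire. A second closed invariant subspace is

$$\mathcal N=\{v\in\mathcal M:h_v=0\}=\{v\in\mathcal M:\gamma^*T(t)v=0\text{ for all }t\ge0\}.\tag{3.8}$$

Thus $T(t)$ induces a contraction semigroup $Z'(t)=e^{-iB't}$ on $\mathcal K'=\mathcal M\ominus\mathcal N\cong\mathcal M/\mathcal N$. We identify the class of $v$ with the meromorphic function $F=h_v/p$.

**The resolvent.** We show that for $\zeta\in\mathcal O\setminus\mathcal P$ the resolvent of $B'$ is

$$(R_\zeta F)(z)=\frac{F(z)-F(\zeta)}{\zeta-z}.\tag{3.9}$$

For $\zeta\in\mathbb C_+$, the resolvent of the generator of $T(t)$ sends $v$ to

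$$v'=\Bigl((\zeta-H)^{-1}u,\ \frac a{\zeta-z},\ \frac\Phi{\zeta-z}\Bigr).\tag{3.10}$$

Partial fractions give $F_{v'}(z)=(F_v(z)-F_v(\zeta))/(\zeta-z)$. This is (3.9).

Now let $\zeta\in\mathcal O_-\setminus\mathcal P$. We first choose a representative of $F$ that vanishes near $\zeta$. Put

$$r=\tfrac12\min\{1,\operatorname{dist}(\zeta,\mathbb R\cup\mathcal P\cup\partial\mathcal O)\}.$$

Take a smooth $\beta$ supported in $|z-\zeta|<r$, equal to $1$ for $|z-\zeta|\le r/2$, with $0\le\beta\le1$ and $|\bar\partial\beta|\le \mathrm{const}/r$. Define

$$\tilde v=(u,\tilde a,\tilde\Phi),\qquad\tilde a=(1-\beta)a+\frac{(\bar\partial\beta)\Phi}{\pi\mu p},\qquad\tilde\Phi=(1-\beta)\Phi .\tag{3.11}$$

On the support of $\beta$, equation (3.7) gives $\bar\partial(\Phi/p)=-\pi\mu a$. Therefore

$$\pi\mu(\tilde a-a)=\bar\partial(\beta\Phi/p),$$

and the Cauchy-Pompeiu formula yields $F_{\tilde v}=F_v+\beta\Phi/p$. So $\tilde v\in\mathcal M$ and $h_{\tilde v}=h_v$.

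Both $\tilde a$ and $\tilde\Phi$ vanish for $|z-\zeta|\le r/2$. Consequently $F_{\tilde v}(\zeta)=F(\zeta)$, and we may apply (3.10) to $\tilde v$. The resulting vector $v'$ has norm at most $2\|\tilde v\|/r$, and satisfies (3.7) with

$$h_{v'}(z)=p(z)\,\frac{F(z)-F(\zeta)}{\zeta-z}.$$

Thus (3.9) defines a bounded operator on $\mathcal K'$.

Let $\zeta$ range over a compact subset of $\mathcal O$. On the support of $\beta$, the function $\mu|p|\sqrt w$ is bounded below by a constant times a fixed power of $r$. So (3.11) gives, for some integer $m$,

$$\|R_\zeta\|\le \mathrm{const}\cdot\operatorname{dist}(\zeta,\mathbb R\cup\mathcal P)^{-m}.\tag{3.12}$$

In $\mathbb C_+$ such a bound holds because $Z'$ is contractive.

The functionals $F\mapsto(e,F(z))$, with $e\in\mathcal E$ and $z\in\mathbb C_+$, are continuous and separate the points of $\mathcal K'$. Their span is therefore dense in the dual. For $\omega$ in this span, (3.9) shows that $\omega(R_\zeta F)$ is holomorphic in $\zeta$ throughout $\mathcal O\setminus\mathcal P$, real points included. By (3.12) and the lemma, it is bounded by $\mathrm{const}\,\|\omega\|\|F\|$ near each real point of $\mathcal O$.

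Hence $R_\zeta$ extends to a holomorphic operator function on $\mathcal O\setminus\mathcal P$. By (3.12) it has at most poles on $\mathcal P$. The identities

$$R_\zeta-R_i=(i-\zeta)R_iR_\zeta=(i-\zeta)R_\zeta R_i$$

persist by analytic continuation, and they imply $R_\zeta=(\zeta-B')^{-1}$.

**The semigroup.** Put $J=P_{\mathcal K'}j$. Let $\mathcal K$ be the closed span of the vectors $Z'(t)Je$, and define

$$Z(t)=Z'(t)|_{\mathcal K}=e^{-iBt},\qquad C=\gamma^*|_{\mathcal K}.$$

Since $\gamma^*$ annihilates $\mathcal N$, equation (3.5) gives $CZ(t)J=A(t)$. For the same reason,

$$j-J=P_{\mathcal N}j=P_{\mathcal N}(j-\gamma).$$

Also $C^*-J=P_{\mathcal K}(\gamma-j)$. Using (3.5), we obtain

$$\|J-G\|\le3\delta,\qquad\|C^*-G\|\le5\delta .\tag{3.13}$$

The subspace $\mathcal K$ is invariant under $R_\zeta$ for $\zeta\in\mathbb C_+$, and so, by continuation, for all $\zeta\in\mathcal O\setminus\mathcal P$. Thus $(z-B)^{-1}$ is meromorphic in $\mathcal O$, with no poles outside $\mathcal P$, and

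$$M(z)=C(z-B)^{-1}J .$$

At $z_0\in\mathcal P$, let $\Pi$ be the Riesz projection and $n=(B-z_0)\Pi$ the nilpotent part. Then

$$M_{k+l}=(Cn^k)(n^l\Pi J).$$

The vectors $n^l\Pi Je$ span a dense subspace of $\Pi\mathcal K$, by the definition of $\mathcal K$. If $f\in\Pi\mathcal K$ and $Cn^kf=0$ for all $k$, then $CZ(t)f=0$ for all $t\geq 0$, and $f=0$ by (3.8). So $(M_{k+l})$ is the product of an injective map on $\Pi\mathcal K$ and a map with dense range in $\Pi\mathcal K$. Its rank is $\dim\Pi\mathcal K$, as required in (b).

**The incoming and outgoing subspaces.** It remains to show that $Z(t)$ is a Lax-Phillips semigroup. Let

$$\kappa(\sigma,z)=\frac{(|\operatorname{Im}z|/\pi)^{1/2}}{\sigma-z},\qquad\text{so that}\qquad\int e^{-i\sigma t}|\kappa(\sigma,z)|^2d\sigma=e^{-izt}\quad(t\ge0,\ z\in\mathbb C_-).$$

Multiplying $a$ and $\Phi$ by $\kappa$ embeds $\mathcal L$ isometrically in $\mathcal H\oplus\mathcal R$. Here $\mathcal R$ is the space of square integrable functions of $\sigma$ with values in the last two summands of $\mathcal L$. For $t\geq0$, the compression of $U(t)=e^{-iHt}\oplus e^{-i\sigma t}$ to $\mathcal L$ is $T(t)$. Its compression to $\mathcal K$ is therefore $Z(t)$.

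Neither $B$ nor $B^*$ has a real eigenvalue. An eigenvector would lose no norm under the compression, so it would be an eigenvector of $U(t)$, which has none. The real spectrum of $B$ is countable, by (M). The Arendt-Batty-Lyubich-Vũ theorem$^{20}$ states that a bounded semigroup $e^{-iBt}$ on a Hilbert space tends strongly to zero if $B$ has countable real spectrum and no real eigenvalues. Hence $Z(t)\to0$ and $Z(t)^*\to0$ strongly.

Define, with $t\ge0$ and $f\in\mathcal K$,

$$\mathcal D'_+=\overline{\operatorname{span}}\,\{U(t)f-Z(t)f\},\qquad\mathcal D'_-=\overline{\operatorname{span}}\,\{U(-t)f-Z(t)^*f\}.\tag{3.14}$$

The semigroup law shows that these subspaces have the invariance required in (3.1). It also gives, for $g\in\mathcal K$ and $s\ge0$,

$$(U(-s)g,\ U(t)f-Z(t)f)=(g,\ Z(s+t)f-Z(s)Z(t)f)=0 .$$

From this and its adjoint version, $\mathcal D'_-$, $\mathcal K$ and $\mathcal D'_+$ are mutually orthogonal. Their sum is the smallest reducing subspace $\mathcal H_{\mathcal K}$ containing $\mathcal K$.

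As $t\to\infty$, the vector $U(-t)[U(t)f-Z(t)f]$ tends to $f$. So the translates of $\mathcal D'_+$ are dense in $\mathcal H_{\mathcal K}$, and likewise those of $\mathcal D'_-$. The intersection of all translates of either subspace is orthogonal to all translates of the other, and is therefore zero. This proves (3.1) on $\mathcal H_{\mathcal K}$.

Finally, adjoin one more copy of $L^2(\mathbb R;\ell^2)$. The orthogonal complements of $\mathcal H$ and of $\mathcal H_{\mathcal K}$ then both have infinite Lebesgue spectrum. The total space is thus the extended space. Split the complement of $\mathcal H_{\mathcal K}$ as $H^2_-\oplus H^2_+$, and add these summands to $\mathcal D'_+$ and $\mathcal D'_-$ respectively. The resulting structure has the same $\mathcal K$ and $Z(t)$. Taking $5\delta\le\epsilon$ proves (a) and (b).

**Proof of (c).** For each integer $k$, approximate the compact operator $\mathbf 1_{[k,k+1)}(H)G$ to within $\delta2^{-|k|}/3$ by projecting it onto a finite-dimensional subspace of its range. Let $\mathcal H'$ be the reducing subspace generated by all these subspaces. It has finite multiplicity on every bounded interval, and

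$$\|(1-P_{\mathcal H'})G\|\le\delta .$$

Both $\mathcal H\ominus\mathcal H'$ and $\hat{\mathcal H}\ominus\mathcal H'$ have infinite Lebesgue spectrum. So there is a unitary $W:\hat{\mathcal H}\to\mathcal H$ that intertwines the evolutions and is the identity on $\mathcal H'$. It satisfies $\|WG-G\|\le2\delta$. Transport $\mathcal D_\pm$, $J$ and $C$ by $W$. The bounds (3.13) increase by at most $2\delta$, and everything else is unchanged.

**Proof of (d).** Carry out the construction with the space $\mathcal E_1$ of (X). For $\xi\in\mathcal R$, let $\xi_1(\sigma,z)$ be the component in which $a$ is embedded. Define $Y:\mathcal R\to\mathcal H$ by

$$(Y\xi)(\sigma)=\int_{\mathbb C_-}\frac{\mu(z)}{\kappa(\sigma,z)}\,X(\sigma)\xi_1(\sigma,z)\,dA(z).$$

This operator intertwines the evolutions. Since $|\mu/\kappa|\le\delta\sqrt\pi\,e^{-|z|}(1+|z|)(1+|\sigma|)$, its norm $\eta$ is $O(\delta)$. For $v=u\oplus\xi\in\mathcal L$ we have $Y\xi=X\int\mu a\,dA$, and hence

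$$\gamma^*v=G^*(u+Y\xi).\tag{3.15}$$

Now embed $\mathcal H$ in $\mathcal H\oplus\mathcal R\oplus\mathcal H$ by

$$Iu=(1+\eta^2)^{-1/2}\bigl(u,\ Y^*u,\ (\eta^2-YY^*)^{1/2}u\bigr).$$

This is an isometry that intertwines the evolutions, and it lies within $\eta$ of the inclusion of the first summand. By (3.15),

$$(IG)^*|_{\mathcal K}=(1+\eta^2)^{-1/2}C .$$

Regard $I\mathcal H$ as the physical space. Replace $C$ by $(IG)^*|_{\mathcal K}$ and $J$ by $(1+\eta^2)^{1/2}J$, and complete the subspaces as before. The product $CZ(t)J$ is unchanged, and both errors in (1.2) are $O(\delta)$. This completes the proof of Theorem 1.

## 4. Application to the Stark models

All three models satisfy (M) with $\mathcal O=\mathbb C$. The hypotheses of (c) were checked in Section 2 for Model II with $d\ge2$ and for Model III.

Condition (X) holds in Model I with $X=G$, by (2.2).

In Model II, take for $\mathcal E_1$ the Sobolev space $W^{2,2}(\Lambda)$. Let primes refer to a larger concentric ball $\Lambda'$. The identity

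$$M'=M_0'+M_0'(V+VMV)M_0'$$

shows that $pM'$ is entire. The function $Q'(z)e$ solves $(H-z)Q'(z)e=0$ in $\Lambda'$, so interior elliptic regularity gives the bound on $Q$ required in (X). Let $X$ be a bounded extension operator from $W^{2,2}(\Lambda)$ to $W^{2,2}$ functions supported in $\Lambda'$. Both $X$ and $HX$ map boundedly into $L^2(\Lambda')$. By (2.1) and (2.4) for $\Lambda'$, both $X(\sigma)$ and $\sigma X(\sigma)$ are bounded. So (X) holds.

We have proved the following.

**Theorem 2.** *For every $\epsilon>0$, each of the three models has a Lax-Phillips structure satisfying (1.2). Its generator has purely discrete spectrum, consisting of all the resonances with their multiplicities. For atoms, and for Model II with $d\ge2$, the structure can be chosen in the physical Hilbert space. For Models I and II, it can be chosen in the extended space with $C=G^*|_{\mathcal K}$.*

If $Bf=z_0f$ and $\|f\|=1$, then

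$$(f,U(t)f)=e^{-iz_0t}\qquad(t\ge0).\tag{4.1}$$

In the outgoing representation, $f$ is a constant vector divided by $\sigma-z_0$, the form proposed in ref. 4. In the physical space version, $f$ is an ordinary normalized wave function, and (4.1) is its survival amplitude under the Schrödinger evolution.

The choice $C=G^*|_{\mathcal K}$ has a direct spatial meaning in Model II. For every $\phi\in L^2(\Lambda)$ and $t\ge0$, the physical component of $Z(t)J\phi$ coincides in $\Lambda$ with $e^{-iHt}\phi$. At a simple pole, the restrictions to $\Lambda$ of the resonant states fill out the range of the residue of $M$. Thus the normalizable resonant states agree in $\Lambda$ with the Gamow functions.

We turn to the limits of these results. Call a function $\chi\ge0$ *thin* if

$$\int_{-\infty}^\infty\frac{\log\chi(\sigma)}{1+\sigma^2}\,d\sigma=-\infty .$$

The norm of a nonzero function in a Hardy space, scalar or vector-valued, is never thin.

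**The subspaces of ref. 4.** Let $\Omega_\pm$ be the wave operators and $S=\Omega_+^*\Omega_-$. The prescription of refs. 3 and 4 is $\mathcal D_\pm=\Omega_\pm\mathcal D^0_\pm$, where $\mathcal D_\pm^0$ is a Lax-Phillips structure for the free motion. *In Models I and II, whatever the choice of $\mathcal D^0_\pm$, these subspaces are orthogonal only if $S=1$.*

First, $\|S(\sigma)-1\|$ is thin. In Model I this follows from (2.2). In Model II the stationary formula is

$$S(\sigma)-1=-2\pi i\,\Gamma(\sigma)\bigl(V+VM(\sigma)V\bigr)\Gamma(\sigma)^*,$$

where $\Gamma(\sigma)$ pairs a function in $L^2(\Lambda)$ with the eigenfunctions of $H_0$ at energy $\sigma$. The decay of the Airy function gives $\|\Gamma(\sigma)\|=O(e^{-c|\sigma|^{3/2}})$ as $\sigma\to-\infty$, for some $c>0$. Together with (2.4), this gives thinness.

Suppose now that the subspaces are orthogonal, and take $f_\pm\in\mathcal D^0_\pm$. Then

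$$(e^{-iH_0t}f_+,(S-1)f_-)=0\qquad(t\ge0).$$

So the function $(f_+(\sigma),(S(\sigma)-1)f_-(\sigma))$ belongs to the Hardy space $H^1_+$. Its modulus is thin, so it vanishes, and the displayed identity holds for all real $t$. The translates of $\mathcal D_\pm^0$ are dense, so $S=1$.

In Model I we have $S\ne1$. For the particular choice $\mathcal D^0_\pm=H^2_\mp$ made in ref. 4, the space of resonant states is in fact $\{0\}$. In the outgoing representation, a vector $f$ orthogonal to both subspaces satisfies $f\in H^2_+$ and $(D/\overline D)f\in H^2_-$. Then $Df\in H^2_+\cap H^2_-=\{0\}$.

Thinness of $|S-1|$ also shows that, in Model I, $g$ and $Sg$ both lie in $H^2_+$ only for $g=0$. The subspace removed from $H^2_+$ in the construction of ref. 5 is therefore zero. The resulting generator would have the whole lower half plane in its spectrum.

**Optimality.** The next theorem applies to every Lax-Phillips structure, however constructed.

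**Theorem 3.** *Let $\phi=\varphi$ in Model I. In Models II and III, let $\phi\neq0$ satisfy $e^{c|x|}\phi\in L^2$ for some $c>0$. Suppose that in some Lax-Phillips structure there are $f,g\in\mathcal K$ with*

$$(g,Z(t)f)=(\phi,e^{-iHt}\phi)\qquad(t\ge0).\tag{4.2}$$

*Then $f\ne g$, and the unitary group of that structure has infinite multiplicity.*

In particular, (1.2) is impossible with $\epsilon=0$, and even with $C=J^*$. In Model I, and in Model II with $d=1$, the Hamiltonian has finite multiplicity, so infinitely many channels must be added.

To prove the theorem, we first show that the spectral density $\rho_\phi$ is thin. In Model I this is (2.2).

In the other models write $H=H_{\rm at}-y$, where $y(x)$ is the linear potential and $H_{\rm at}=-\Delta+V$ is bounded below. Choose $\tau>0$ with $e^{\tau|y|}\phi\in L^2$. Put

$$H_k=H_{\rm at}-\min(y,k),\qquad b=\max(0,\min(y,k)),\qquad\psi(t)=e^{(\tau-t)b}e^{-tH_k}\phi .$$

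Since $H_k+b\ge H_{\rm at}$, we have for $0<t\le\tau$

$$\tfrac12\frac d{dt}\|\psi\|^2=-(\psi,(H_k+b)\psi)+(\tau-t)^2\||\nabla b|\psi\|^2\le\mathrm{const}\,\|\psi\|^2,$$

with a constant independent of $k$. Hence $\|e^{-\tau H_k}\phi\|$ is bounded in $k$.

The space $C_c^\infty$ is a core for $H$ (the Faris-Lavine theorem$^{18}$), so $H_k\to H$ in the strong resolvent sense. Fatou's lemma gives $\int e^{-2\tau\sigma}\rho_\phi\,d\sigma<\infty$. Now divide the inequality

$$\log\rho_\phi\le e^{-2\tau\sigma}\rho_\phi+2\tau\sigma$$

by $1+\sigma^2$ and integrate over $\sigma<0$. This shows that $\rho_\phi$ is thin.

Use the representation (3.2). If $f=g$, then (4.2) and its complex conjugate give $\|f(\sigma)\|^2=\rho_\phi(\sigma)$. This is impossible for $f\in H^2_+$.

Suppose instead that the multiplicity is finite, and let $s=\det S_{LP}$, a scalar inner function. Since $S_{LP}^*f\in H^2_-$, multiplication by the adjoint of the adjugate matrix gives $\bar sf\in H^2_-$. With $q(\sigma)=(g(\sigma),f(\sigma))$, it follows that $s\bar q\in H^1_+$. Equation (4.2) says that $q-\rho_\phi\in H^1_-$, that is, $\bar q-\rho_\phi\in H^1_+$. Therefore

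$$s\rho_\phi=s\bar q-s(\bar q-\rho_\phi)\in H^1_+ .$$

This function is nonzero and has thin modulus, a contradiction. The theorem is proved.

## 5. Conclusions and Discussion

The resonances of the Stark effect, with kinetic energy and Coulomb forces included, are exactly the eigenvalues of the generator of a Lax-Phillips semigroup. The same semigroup gives the reduced evolution at all positive times, with no background term. Meromorphic continuation is necessary for this as well as sufficient, since (1.2) implies $M(z)=C(z-B)^{-1}J$.

Theorem 1 does not require the spectrum of $H$ to fill the real line, so it also covers the semibounded case left open in ref. 4. Consider $-\Delta+V$, with $V$ real, bounded and compactly supported, restricted to its absolutely continuous subspace. Let $G$ be the inclusion of $L^2(\Lambda)$ followed by the projection onto that subspace. Then $M$ is the usual cut-off resolvent minus finitely many bound state terms. It is meromorphic$^{21}$ in the plane cut along any ray from $0$ into $\mathbb C_-$. We obtain an exact Lax-Phillips semigroup in the extended space, whose spectrum off the cut consists of the resonances between the positive real axis and the cut.

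The subspaces $\mathcal D_\pm$ are not canonical. They depend on the interaction and on the weights $\mu$ and $w$, and we do not identify $S_{LP}$ with the ordinary $S$-matrix. Section 4 shows that for Models I and II the prescription based on the free motion cannot be retained. We have not proved that the resonant states span $\mathcal K$, or that refinements (c) and (d) can be achieved simultaneously in Model II.
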